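\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Trace Reconstruction: Optimal Bounds for Strings\\ Without Long Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trace of an $n$-bit string is the subsequence left after each bit is deleted with probability $p$. For constant $p$, reconstructing an arbitrary string takes superpolynomially many traces, and even a random string takes more than $\log^2 n$. We show that, for small $p$, this difficulty is caused entirely by long stretches with a short period.
\begin{enumerate}
\item For every $p$ below an absolute constant, $O(\log n)$ traces suffice to reconstruct \emph{every} cube-free string. More generally, if no block is repeated $R$ times in a row and $pR$ is below an absolute constant, then $O(1+\log n/\log(1/pR))$ traces suffice. Only blocks of length $O(\log^2 n)$ need to be restricted.
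\item This bound is optimal up to a constant factor for $40\le R\le n^{0.99}$.
\item The same bound holds for every matrix whose first row and first column have this property. The other entries are arbitrary.
\item A string with $s$ ones is determined by its $k$-deck for $k=O(\sqrt s\log s\log n)$. The previous bounds were $s$ and $O(\sqrt n)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Batu, Kannan, Khanna and McGregor~\cite{BKKM} asked how many traces are needed to recover an unknown $x\in\{0,1\}^n$. They proposed the algorithm \emph{Bitwise Majority Alignment} (BMA), and proved that it recovers a uniformly random string from $O(\log n)$ traces when $p=O(1/\log n)$.

The worst case at constant $p$ is much harder. Burudgunte, Valiant and Wang~\cite{BVW} recently gave a quasipolynomial upper bound. The best bounds we know of are $\exp(O(\log^3 n\,(\log\log n)^6))$ from above~\cite{OAIup} and $n^{\Omega(\log\log n)}$ from below~\cite{OAIlow}. Random strings need $\tilde\Omega(\log^{5/2}n)$ traces~\cite{Chase}.

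Since no polynomial bound holds for all strings, it matters which strings are easy. Krishnamurthy, Mazumdar, McGregor and Pal~\cite{KMMP} studied this question for sparse strings, strings with well-separated ones, and matrices. Aamand, Liu and Narayanan~\cite{ALN} showed that, for small constant $p$, $O(n\log n)$ traces suffice when the ones are polylogarithmically separated. In coded trace reconstruction~\cite{CGMR,BLS} far fewer traces suffice, but there the string is designed for the decoder.

The work closest to ours is by Chen, De, Lee, Servedio and Sinha~\cite{CDLSS}. They analyzed BMA on strings with no long stretch of small period, at deletion probability $p\le n^{-1/3-\varepsilon}$. We handle constant $p$ and determine the optimal number of traces. We do not improve the bounds for unrestricted strings, and the gap between them remains open.

\subsection{Our Results}

A \emph{factor} is a block of consecutive symbols. A string $y$ has \emph{period} $d$ if $y_i=y_{i+d}$ whenever both are defined. A string is \emph{$R$-power-free} if it has no factor $u^R$ with $u$ nonempty, and \emph{cube-free} if this holds for $R=3$. There are exponentially many cube-free binary strings~\cite{Bran}. Our upper bound needs much less than power-freeness.

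\begin{definition}
Let $w(d)=d\,e^{\sqrt d/10}$ and $R\ge1$. A string is \emph{$R$-tame} if, for every $d\ge1$, each of its factors with period $d$ has length at most $R\,w(d)$.
\end{definition}

Every $R$-power-free string is $R$-tame. The definition places no restriction on periods $d\ge100\ln^2n$, since then $w(d)\ge n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $x$ is an $R$-tame string of length $n$ and $pR\le c$, then BMA on $m$ traces outputs $x$ with probability at least $1-n(pR)^{m/4}$.
\end{theorem}

So $\lceil 8\log n/\log(1/pR)\rceil$ traces give error probability at most $1/n$. The theorem holds over any alphabet. The algorithm runs in time $O(mn)$ and needs to know neither $p$ nor $R$.

For constant $R$ and small constant $p$, the worst tame string is therefore easier than a random string. The theorem also contains the average-case result of~\cite{BKKM}. Indeed, a fixed window of length $d+\lceil3\log_2n\rceil$ in a random string has period $d$ with probability at most $n^{-3}$, so a random string is $O(\log n)$-tame with probability at least $1-1/n$.

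No algorithm does better.

\begin{theorem}\label{thm:lower}
Let $R\ge40$ be an integer, $n\ge12R$ and $0<p<1$. An algorithm that recovers every $R$-power-free binary string of length $n$ with probability at least $1/2$ must use at least
\[
\frac{\log(n/12R)}{2\log(1+3/(pR))}
\]
traces.
\end{theorem}

For $40\le R\le n^{0.99}$ and $pR\le c$, the sample complexity of both the power-free class and the tame class is thus
\[
\Theta\Big(1+\frac{\log n}{\log(1/pR)}\Big).
\]
When $pR\ge1$ the lower bound is $\Omega(pR\log(n/12R))$. In this range of $R$, the condition $pR=O(1)$ is therefore necessary for $O(\log n)$ traces to suffice.

In the matrix model of~\cite{KMMP}, each row and each column of a $\sqrt n\times\sqrt n$ matrix is deleted independently with probability $p$. That paper showed that $\Theta(\log n)$ traces are the right number for a random matrix. For small $p$, a condition on $2\sqrt n-1$ entries can replace the randomness.

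\begin{theorem}\label{thm:matrix}
There is an absolute constant $c'>0$ with the following property. If the first row and first column of $X\in\{0,1\}^{\sqrt n\times\sqrt n}$ are $R$-tame and $pR\le c'$, then $X$ can be recovered from $m$ traces with probability at least $1-n(pR)^{m/4}$.
\end{theorem}

Our last result concerns sparse strings, which may have very long runs. The \emph{$k$-deck} of a string is the multiset of its subsequences of length $k$. Let $\rho(n)$ be the least $k$ for which all binary strings of length $n$ have distinct $k$-decks. It is known that $e^{\Omega(\sqrt{\log n})}\le\rho(n)\le O(\sqrt n)$~\cite{DS,KR}. Angal et al.~\cite{Angal} recently proved that $k=s$ suffices for strings with $s\ge5$ ones.

\begin{theorem}\label{thm:deck}
A binary string of length $n$ with $s\ge2$ ones is determined by its $k$-deck for some
\[
k=O(\rho(s)\log s\log n)=O(\sqrt s\log s\log n).
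\]
\end{theorem}

Appending zeros to two strings of length $s$ with equal decks shows that $k\ge\rho(s)$ is needed for the class of strings with at most $s$ ones. So, up to logarithmic factors, the sparse problem is the general problem at length $s$. The $k$-deck can be learned from $\exp(O(k\log n))$ traces whenever $p\le1-k/n$~\cite{KMMP}. Hence $\exp(O(\sqrt s\log s\log^2n))$ traces recover an $s$-sparse string, even when a trace retains only about $k$ bits.

\subsection{Our Techniques}

BMA embeds each trace greedily into the part of $x$ recovered so far. The greedy position lags behind the true position, and a trace can be relied on when its lag is zero. Peres and Zhai~\cite{PZ} controlled this lag for random strings, where a misaligned trace meets mismatches at a constant rate.

That fails for tame strings, and even for cube-free ones. At lag $d$ the next mismatch may be more than $d$ steps away. During that wait there are many new deletions, and each one raises the lag. Comparing the number of deletions with the number of guaranteed mismatches therefore gives nothing once $d$ is large.

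Our main observation is that, until the next mismatch at offset $d$, the lag equals $d$ plus an \emph{exact copy} of the lag process on a shorter string. By induction that copy is almost always zero, however many deletions have occurred. So the mismatch almost always lowers the lag. A single potential function, which also records elapsed time, closes the induction.

The lower bound plants many independent two-way choices in one string, as in earlier lower bounds for random strings~\cite{MPV,HL}. For Theorem~\ref{thm:deck} we show that the deck of $x$ determines a deck of the string of residues of its ones modulo a small prime. Reducing positions modulo a prime goes back to Scott~\cite{Scott}. Our $\ell$-adic approximation of an indicator by polynomials is in the spirit of~\cite{BT,PS}.

\paragraph{Notation.} We write $x_{i..j}=x_i\cdots x_j$. Every factor of an $R$-tame string is $R$-tame. Constants in $O(\cdot)$ are absolute.

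\section{Reconstructing Tame Strings}

\subsection{The Algorithm and the Lag}

BMA keeps a pointer into each trace, initially at its first symbol. In each of $n$ rounds it outputs the most common symbol under the pointers, and advances exactly those pointers that show this symbol. An exhausted trace casts no vote.

Fix one trace, and let $y^{(t)}$ consist of the surviving symbols of $x_{1..t}$. Let $g_t$ be the length of the shortest prefix of $x$ that contains $y^{(t)}$ as a subsequence. The \emph{lag} is $D_t=t-g_t\ge0$. It starts at $D_0=0$ and evolves as follows.
\begin{itemize}
\item If $x_{t+1}$ is deleted, then $D_{t+1}=D_t+1$.
\item If $x_{t+1}$ survives, then $g_{t+1}=\min\{j>g_t:x_j=x_{t+1}\}$. So $D_{t+1}=D_t$ if $x_{g_t+1}=x_{t+1}$, and $D_{t+1}\le D_t-1$ otherwise.
\end{itemize}
In particular, $(t,D_t)$ is a Markov chain. Put $f(d)=d\,e^{\sqrt d/2}$.

\begin{lemma}[Lag Bound]\label{lem:lag}
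There are absolute constants $c_0,C_1,C_2>0$ such that, if $x$ is $R$-tame and $pR\le c_0$, then for every $t\le|x|$,
\begin{align}
\E\big[e^{\sqrt{D_t}}\,\one\{D_t>0\}\big]&\le C_1\,pt,\label{eq:B}\\
\E f(D_t)&\le C_2\,pR.\label{eq:A}
\end{align}
\end{lemma}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the idealized run in which round $t$ advances the pointers that show the true symbol $x_t$. It agrees with BMA up to BMA's first error. After $t$ rounds, the pointer in a trace has passed the longest prefix of that trace that is a subsequence of $x_{1..t}$.

Suppose $D_t=0$. Then $y^{(t)}$ is a subsequence of $x_{1..t}$ but of no shorter prefix of $x$, so no extension of $y^{(t)}$ is a subsequence of $x_{1..t}$. The pointer therefore sits immediately after $y^{(t)}$. If $x_{t+1}$ also survives, the pointer shows it.

Since $f\ge1$ on the positive integers, \eqref{eq:A} shows that a trace fails to vote for $x_{t+1}$ with probability at most $\varepsilon=(C_2+1)pR$. The traces are independent, so at least half of them fail with probability at most $2^m\varepsilon^{m/2}$. Choose $c\le c_0$ so that $4\varepsilon\le\sqrt{pR}$, and take a union bound over the $n$ rounds.
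\end{proof}

\subsection{The Lag Process Contains a Copy of Itself}

\begin{lemma}[Copy Lemma]\label{lem:copy}
Suppose $D_a=d\ge1$ and $x_{a-d+i}=x_{a+i}$ for $1\le i\le\ell$. Let $D'$ be the lag process of the string $x_{a+1..a+\ell}$, driven by the same deletions. Then $D_{a+i}=d+D'_i$ for $0\le i\le\ell$. If $x$ is $R$-tame, then $\ell+1\le R\,w(d)$.
\end{lemma}

\begin{proof}
The survivors of $x_{a+1..a+i}$ are embedded greedily, starting after position $g_a=a-d$. The text there begins with a copy of $x_{a+1..a+\ell}$. In that copy the greedy embedding ends after $i-D'_i\le\ell$ symbols. Hence $g_{a+i}=a-d+i-D'_i$, which is the first claim. The factor $x_{a-d+1..a+\ell}$ has period $d$ and length $\ell+d$, which gives the second.
\end{proof}

We will use two estimates for $\theta_d(j)=\sqrt{d+j}-\sqrt d$, where $d\ge1$:
\begin{equation}\label{eq:theta}
\theta_d(j)\le\frac{j}{2\sqrt d}\le\frac{\sqrt j}{2}\quad(0\le j\le d),
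\qquad
\theta_d(j)\le\sqrt j-\frac{\sqrt d}{2}\quad(j>d).
\end{equation}
The second holds because $\sqrt{d+j}-\sqrt j\le(\sqrt2-1)\sqrt d$ when $j\ge d$.

\subsection{Proof of the Lag Bound}

Fix absolute constants $K\ge1$ and $\kappa$ such that, for all $d\ge1$,
\begin{equation}\label{eq:K}
w(d)\le\frac{Ke^{\sqrt d/8}}{40\sqrt d},
\qquad
\sqrt d\,w(d)\,e^{-\sqrt d/2}\le\kappa.
\end{equation}
Set $C_1=2e$ and $C_2=400K^2$. We take $c_0$ sufficiently small in terms of these constants. Note that $p\le pR\le c_0$.

We prove \eqref{eq:B} and \eqref{eq:A} together by induction on $t$, for all $R$-tame strings at once. The case $t=0$ is trivial. Fix $t\ge1$.

\paragraph{Excursions.}
If $D_t>0$, let $a_0-1$ be the last time before $t$ at which the lag is zero. Then $x_{a_0}$ is deleted and $D_{a_0}=1$. Write $\E_{a_0}$ for expectation for the chain started at $(a_0,1)$, and $\mathcal A$ for the event that its lag stays positive through time $t$. For every $\varphi\ge0$, the Markov property gives
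\begin{equation}\label{eq:exc}
\E\big[\varphi(D_t)\one\{D_t>0\}\big]\le p\sum_{a_0=1}^t\E_{a_0}\big[\varphi(D_t)\one_{\mathcal A}\big].
\end{equation}

\paragraph{Phases.}
We cut the chain started at $(a_0,1)$ into phases. A phase starts at a state $(a,d)$ with $d\ge1$. Let $\ell\le t-a$ be maximal such that $x_{a-d+i}=x_{a+i}$ for $1\le i\le\ell$. This number is determined by $(a,d)$. By Lemma~\ref{lem:copy}, the lag is positive on $[a,a+\ell]$ and $D_{a+\ell}=d+J$, where $J=D'_\ell$.

Since $\ell<t$, the induction hypothesis applies to $J$. Using also $\ell\le Rw(d)$ and \eqref{eq:K}, we have, conditionally on the start of the phase,
\begin{equation}\label{eq:IH}
\E f(J)\le C_2\,pR,
\qquad
\sqrt d\,e^{-\sqrt d/2}\,\E\big[e^{\sqrt J}\one\{J>0\}\big]\le\kappa C_1\,pR.
\end{equation}

If $a+\ell=t$, the phase is \emph{final}. Otherwise $x_{a-d+\ell+1}\ne x_{a+\ell+1}$, and the phase ends at time $a'=a+\ell+1$ with some lag $d'$. If $d'=0$ we stop, and if $d'\ge1$ a new phase starts at $(a',d')$. The event $\mathcal A$ is exactly the event that a final phase is reached.

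Call a non-final phase \emph{good} if $J=0$ and $x_{a'}$ survives, and \emph{bad} otherwise. In a good phase the mismatch forces $d'\le d-1$. In a bad phase $d'\le d+J+1$. By \eqref{eq:IH}, a phase is good with probability at least $1-p-C_2pR\ge1/2$.

\paragraph{The potential.}
To a state $(a,d)$ assign
\[
Z=Ke^{\sqrt d/8}+\frac{a-a_0}{R}.
\]
We claim that in every non-final phase the potential $Z'$ of $(a',d')$ satisfies
\begin{equation}\label{eq:super}
\E\,(Z')^8\le Z^8.
\end{equation}
Put $h=e^{\sqrt d/8}$ and $\Delta=Kh/(40\sqrt d)$. Then $\Delta\le Kh\le Z$. By Lemma~\ref{lem:copy} and \eqref{eq:K}, the second term of the potential grows by at most $w(d)\le\Delta$.

In a good phase, use $\sqrt d-\sqrt{d-1}\ge1/(2\sqrt d)$. The first term falls by at least
\[
Kh\big(1-e^{-1/(16\sqrt d)}\big)\ge\frac{Kh}{20\sqrt d}=2\Delta.
\]
Hence $0\le Z'\le Z-\Delta$, and
\begin{equation}\label{eq:good}
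(Z')^8-Z^8\le-Z^7\Delta.
\end{equation}

In a bad phase, put $\theta=\theta_d(J+1)$, so that $\theta\ge1/(3\sqrt d)$. Then
\[
Z'\le Z'':=Z+Kh(e^{\theta/8}-1)+\Delta\le2Ze^{\theta/8}.
\]
Treating the cases $\theta\le1$ and $\theta>1$ separately gives
\[
Z''-Z=\Delta\big(40\sqrt d\,(e^{\theta/8}-1)+1\big)\le40\,\Delta\sqrt d\,\min(\theta,1)\,e^{\theta/8}.
\]
Therefore
\begin{equation}\label{eq:bad}
(Z')^8-Z^8\le8(Z'')^7(Z''-Z)\le2^{16}Z^7\Delta\,W,
\qquad W:=\sqrt d\,\min(\theta,1)\,e^{\theta}.
\end{equation}
We bound $W$ on bad phases with \eqref{eq:theta}. There are three cases.
\begin{itemize}
\item If $J=0$, then $W\le f(1)/2\le1$. The phase is bad with $J=0$ only if $x_{a'}$ is deleted, which has probability $p$.
\item If $1\le J<d$, then $W\le f(J+1)/2\le2f(J)$.
\item If $J\ge d$, then $W\le\sqrt d\,e^{-\sqrt d/2}e^{\sqrt{J+1}}\le e\sqrt d\,e^{-\sqrt d/2}e^{\sqrt J}$.
\end{itemize}
By \eqref{eq:IH},
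\[
\E[W\one\{\text{bad}\}]\le(1+2C_2+e\kappa C_1)\,pR\le2^{-17}
\]
when $c_0$ is small enough. A phase is good with probability at least $1/2$, so \eqref{eq:good} and \eqref{eq:bad} prove \eqref{eq:super}.

There are at most $t$ phases, and the initial potential is $Ke^{1/8}$. Let $Z_*$ be the potential at the start of the final phase. Optional stopping gives
\begin{equation}\label{eq:stop}
\E_{a_0}\big[Z_*^8\,\one_{\mathcal A}\big]\le eK^8.
\end{equation}

\paragraph{The final phase.}
Condition on the start $(a,d)$ of the final phase, so that $D_t=d+J$. By \eqref{eq:theta} and \eqref{eq:IH},
\[
\E\,e^{\sqrt{D_t}}=e^{\sqrt d}\,\E\,e^{\theta_d(J)}\le e^{\sqrt d}\,(1+C_2pR+\kappa C_1pR)\le2e^{\sqrt d}\le2Z_*^8/K^8.
\]
By \eqref{eq:stop}, each term of the sum in \eqref{eq:exc} with $\varphi(j)=e^{\sqrt j}$ is at most $2e$. This proves \eqref{eq:B}.

For \eqref{eq:A}, note that $f(d+J)\le2f(d)f(J)$ when $J\ge1$, and that $f(d)\le9e^{3\sqrt d/4}$. Under the same conditioning,
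\[
\E f(D_t)\le f(d)\,(1+2C_2pR)\le2f(d)\le18Z_*^6/K^6.
\]
Let $r=t-a_0$. Since $t-a=\ell\le Rw(d)$ and $w(d)\le Z_*$, we have $1+r/R\le2Z_*$. Multiplying by the square of this inequality and applying \eqref{eq:stop} gives
\[
\E_{a_0}\big[f(D_t)\one_{\mathcal A}\big]\le\frac{72eK^2}{(1+r/R)^2}.
\]
Finally $\sum_{r\ge0}(1+r/R)^{-2}\le1+R\le2R$. So \eqref{eq:exc} yields
\[
\E f(D_t)\le144eK^2\,pR\le C_2\,pR.
\]
This proves \eqref{eq:A} and completes the induction.\qed

\section{A Matching Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $b=\lfloor R/2\rfloor$, $B_0=0^{b-1}10^{b}$ and $B_1=0^{b}10^{b-1}$. Let $z_1z_2\cdots$ be the Thue--Morse sequence, which is cube-free. For bits $\sigma_1,\sigma_2,\ldots$, let $x$ be the prefix of length $n$ of the concatenation of the blocks
\[
111\,0\,z_i\,0\,B_{\sigma_i}\,0,\qquad i=1,2,\ldots
\]
Each block has length $L=2b+7$, and $x$ contains $M=\lfloor n/L\rfloor\ge n/(3R)$ complete blocks. Choose $\sigma_1,\ldots,\sigma_M$ independently and uniformly, and set the other $\sigma_i$ to zero.

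\paragraph{Every such string is $R$-power-free.}
Suppose $u^R$ is a factor. Runs of zeros have length at most $b+3<R$, so $u$ contains a one. Each block has at most five ones. Hence $u^R$ meets at least eight blocks and has length at least $6L$.

The first $(R-1)|u|$ symbols of $u^R$ therefore contain an occurrence of $111$, which recurs $|u|$ places later. This pattern occurs only at the start of a block, so $L$ divides $|u|$. The symbols $z_i$ inside $u^R$ then form an $R$th power in the Thue--Morse sequence, a contradiction.

\paragraph{Each choice is hard to detect.}
For each trace, reveal the number of survivors in each of the two runs of zeros of every $B_{\sigma_i}$ with $i\le M$, and the fate of every other symbol. This information determines the trace. It also splits the task into $M$ independent tests, one for each $\sigma_i$.

Let $\mu=bp$ and $J\sim\mathrm{Bin}(b,p)$. The Bhattacharyya coefficient $\sum_a\sqrt{P(a)Q(a)}$ of $P=\mathrm{Bin}(b-1,1-p)$ and $Q=\mathrm{Bin}(b,1-p)$ equals $\E\sqrt{J/\mu}$, because $P(a)/Q(a)=(b-a)/\mu$. H\"older's inequality and $\E J^2\le\mu^2+\mu$ give
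\[
\E\sqrt{J/\mu}\ \ge\ \frac{(\E J)^{3/2}}{\sqrt{\mu\,\E J^2}}\ \ge\ (1+1/\mu)^{-1/2}.
\]
One test sees $2m$ independent counts, so its coefficient is $\beta\ge(1+1/\mu)^{-m}$. By Cauchy--Schwarz its Bayes error is at least $\beta^2/4$. All $M$ bits are therefore recovered with probability at most $\exp(-M\beta^2/4)$.

For this to be at least $1/2$ we need $(1+1/\mu)^{2m}\ge M/4\ge n/(12R)$. Since $\mu\ge pR/3$, the theorem follows.
\end{proof}

\section{Reconstructing Matrices with a Tame Border}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
We recover the entries in row-major order. When we reach $(i,j)$, the strings $X_{1,1}\cdots X_{i-1,1}$ and $X_{1,1}\cdots X_{1,j-1}$ are already known.

In each trace, advance a BMA pointer down its first column using the first of these strings. Advance a second pointer along its first row using the second string. The trace votes for its entry in the row and column so selected, if that entry exists. We output the majority.

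Analyze the idealized run, as in the proof of Theorem~\ref{thm:main}. Let $D^{\mathrm r}$ be the lag process of the first column of $X$ under the row deletions, and let $D^{\mathrm c}$ be that of the first row under the column deletions. The vote equals $X_{i,j}$ if rows $1$ and $i$ survive, columns $1$ and $j$ survive, and $D^{\mathrm r}_{i-1}=D^{\mathrm c}_{j-1}=0$.

By Lemma~\ref{lem:lag}, this fails with probability at most $\varepsilon=(4+2C_2)pR$. Choose $c'\le c_0$ so that $4\varepsilon\le\sqrt{pR}$. Each majority is then wrong with probability at most $(pR)^{m/4}$, and a union bound over the $n$ entries completes the proof.
\end{proof}

\section{Decks of Sparse Strings}

For $k\le n$, the $k$-deck determines all smaller decks. We use the following standard fact; see~\cite{DS,Angal}.

\begin{lemma}\label{lem:moments}
Let $P$ be a polynomial of total degree at most $D$ in $a$ variables, with $a+D\le n$. The sum of $P(t_1,\ldots,t_a)$ over all $t_1<\cdots<t_a$ with $x_{t_1}=\cdots=x_{t_a}=1$ is determined by the $(a+D)$-deck of $x$.
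\end{lemma}

\begin{proof}
Put $t_0=0$, and let $*$ match either symbol. The sum of $\prod_i\binom{t_i-t_{i-1}-1}{e_i}$ counts the subsequences matching $*^{e_1}1*^{e_2}1\cdots*^{e_a}1$. These products, for $\sum_ie_i\le D$, span the polynomials of degree at most $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deck}]
Suppose $x\ne x'$ have length $n$ and the same $k$-deck, and that $x$ has $s$ ones. Then so does $x'$. Let the ones be at positions $t_1<\cdots<t_s$ and $t'_1<\cdots<t'_s$, and fix $j$ with $t_j\ne t'_j$. Since $|t_j-t'_j|<n$, some prime $\ell=O(\log n)$ does not divide this difference.

Let $\chi(t)=0$ if $t\equiv t_j\pmod\ell$, and $\chi(t)=1$ otherwise. The strings
\[
z=\chi(t_1)\cdots\chi(t_s),\qquad z'=\chi(t'_1)\cdots\chi(t'_s)
\]
differ at position $j$. We show that they have the same $a$-deck for $a=\rho(s)$, which is a contradiction.

Put $y=(t-t_j)^{\ell-1}$ and $v=y(1-y)$. For every integer $t$ we have $y\equiv\chi(t)$ and $v\equiv0$ modulo $\ell$. So the series
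\[
I(t)=y+(2y-1)\sum_{i\ge1}\binom{2i-1}{i}v^i
\]
converges in the $\ell$-adic integers. It satisfies $2I-1=(2y-1)\sum_{i\ge0}\binom{2i}{i}v^i$. The square of the last sum is $(1-4v)^{-1}$, and $(2y-1)^2=1-4v$. Hence $(2I-1)^2=1$ and $I\in\{0,1\}$. Since $I\equiv y\pmod\ell$, we conclude that $I(t)=\chi(t)$.

The number of occurrences of a string $u\in\{0,1\}^a$ as a subsequence of $z$ is a sum over increasing $a$-tuples of ones of $x$. Each summand is a product of $a$ factors of the form $I(t)$ or $1-I(t)$.

Let $N=\lceil a\log_2s\rceil+1$. Expand the product and discard every term whose total exponent in the $v$'s is at least $N$. This changes nothing modulo $\ell^N$. What remains is an integer polynomial of total degree at most $(\ell-1)(a+2N)$, and it is the same polynomial for $x$ and $x'$. Take
\[
k=a+(\ell-1)(a+2N)=O(\rho(s)\log s\log n),
\]
using the upper bound on $\ell$ so that $k$ does not depend on $x'$. If this exceeds $n$, the theorem is trivial. Otherwise Lemma~\ref{lem:moments} shows that the counts of $u$ in $z$ and $z'$ agree modulo $\ell^N$. Both lie in $[0,s^a]$ and $s^a<\ell^N$, so they are equal.

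The second form of the bound follows from $\rho(s)=O(\sqrt s)$~\cite{KR}.
\end{proof}

\section{Conclusion}

At small deletion probability, a string can be hard to reconstruct only if it contains a long stretch whose period is $O(\log^2n)$. Without such stretches, the original majority algorithm is optimal. Our analysis stops when $pR$ exceeds a small constant. It remains open whether polynomially many traces suffice for $R$-power-free strings for all constants $R$ and $p<1$.

\begin{thebibliography}{99}\small
\bibitem{ALN} A.~Aamand, A.~Liu, S.~Narayanan. Near-optimal trace reconstruction for mildly separated strings. \emph{ICALP}, 2025.
\bibitem{Angal} K.~Angal, R.~Ascoli, S.~X.~He, X.~He, L.~Post, A.~Oke Soe, O.~Zhukova. Deck reconstruction for restricted word classes. arXiv:2610.41110, 2026.
\bibitem{BKKM} T.~Batu, S.~Kannan, S.~Khanna, A.~McGregor. Reconstructing strings from random traces. \emph{SODA}, 2004.
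\bibitem{BT} R.~Beigel, J.~Tarui. On ACC. \emph{Computational Complexity} 4, 1994.
\bibitem{BLS} J.~Brakensiek, R.~Li, B.~Spang. Coded trace reconstruction in a constant number of traces. \emph{FOCS}, 2020.
\bibitem{Bran} F.-J.~Brandenburg. Uniformly growing $k$-th power-free homomorphisms. \emph{Theoret. Comput. Sci.} 23, 1983.
\bibitem{BVW} A.~Burudgunte, P.~Valiant, H.~Wang. Quasipolynomial trace reconstruction. arXiv:2607.04073, 2026.
\bibitem{Chase} Z.~Chase. New lower bounds for trace reconstruction. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 57, 2021.
\bibitem{CDLSS} X.~Chen, A.~De, C.~H.~Lee, R.~Servedio, S.~Sinha. Polynomial-time trace reconstruction in the low deletion rate regime. \emph{ITCS}, 2021.
\bibitem{CGMR} M.~Cheraghchi, R.~Gabrys, O.~Milenkovic, J.~Ribeiro. Coded trace reconstruction. \emph{IEEE Trans. Inform. Theory} 66, 2020.
\bibitem{DS} M.~Dud\'ik, L.~J.~Schulman. Reconstruction from subsequences. \emph{J. Combin. Theory Ser. A} 103, 2003.
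\bibitem{HL} N.~Holden, R.~Lyons. Lower bounds for trace reconstruction. \emph{Ann. Appl. Probab.} 30, 2020.
\bibitem{KR} I.~Krasikov, Y.~Roditty. On a reconstruction problem for sequences. \emph{J. Combin. Theory Ser. A} 77, 1997.
\bibitem{KMMP} A.~Krishnamurthy, A.~Mazumdar, A.~McGregor, S.~Pal. Trace reconstruction: generalized and parameterized. \emph{ESA}, 2019.
\bibitem{MPV} A.~McGregor, E.~Price, S.~Vorotnikova. Trace reconstruction revisited. \emph{ESA}, 2014.
\bibitem{OAIup} OpenAI. A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction. Preprint, github.com/openai/math, 2026.
\bibitem{OAIlow} OpenAI. Quantitative lower bounds for trace reconstruction. Preprint, github.com/openai/math, 2026.
\bibitem{PZ} Y.~Peres, A.~Zhai. Average-case reconstruction for the deletion channel: subpolynomially many traces suffice. \emph{FOCS}, 2017.
\bibitem{PS} J.-\'E.~Pin, P.~V.~Silva. A noncommutative extension of Mahler's theorem on interpolation series. \emph{European J. Combin.} 36, 2014.
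\bibitem{Scott} A.~D.~Scott. Reconstructing sequences. \emph{Discrete Math.} 175, 1997.
\end{thebibliography}

\end{document}
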